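\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{asp}{Assumption}[section]
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Inv}{\mathcal{P}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\conv}{\mathrm{Conv}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{Extinction for Stochastic Functional Kolmogorov Equations:\\
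A Proof by One Maximal Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Nguyen, and Yin showed that invasion rates determine which species of a
stochastic Kolmogorov system with delay die out, and how fast. We give a short,
self-contained proof of their two extinction theorems. It rests on one maximal
inequality for additive functionals whose mean is negative under every
invariant measure. Tightness of the random occupation measures, invariance of
their limits, identification of the growth rates, and local attraction to the
boundary all follow from it by separating convex sets. No functional It\^o
formula is needed, and three of the original six assumptions are removed.
\end{abstract}

\tableofcontents

\section{Introduction}

A stochastic Kolmogorov system describes $n$ interacting populations through
their randomly fluctuating per-capita growth rates. Its fate is governed by the
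invasion rates, which are the averages of these growth rates under invariant
measures on the boundary. For systems without delay this principle was developed
by Schreiber, Bena\"im, and Atchad\'e \cite{SBA}, Bena\"im \cite{Ben}, and Hening
and Nguyen \cite{HN}. Nguyen, Nguyen, and Yin carried it over to coefficients
that depend on the past, treating persistence in \cite{NNY1} and extinction in
\cite{NNY2}. Our purpose is to simplify the proof of the main results of
\cite{NNY2}.

The existing route to such results has three substantial parts, each with its
own estimates.
\begin{itemize}
\item[(A)] The random occupation measures are almost surely tight, and their
limits are invariant. With delay this is delicate, since bounded sets of
segments are not relatively compact.
\item[(B)] Along these measures, $t^{-1}\ln X_i(t)$ converges to an invasion
rate. This is obtained from pathwise uniform integrability and a strong law for
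martingales, under extra growth hypotheses.
\item[(C)] A solution that starts near an attracting face converges to it with
high probability.
\end{itemize}
For (A) and (B) in infinite dimensions, see \cite[Section 3.2]{NNY2} and the
persistence theory of F\"oldes and Stacy \cite{FS2}. In \cite{HN,NNY2}, part (C)
is proved by building a supermartingale from small powers of a Lyapunov
function. F\"oldes and Stacy \cite{FS1} use a two-phase sequence of stopping
times instead. The shortest proof of (C) that we know, and the work closest to
ours, is that of N.~Nguyen and D.~H.~Nguyen \cite{NN}. It is set in a locally
compact space, so it does not cover delays as it stands.

We obtain (A), (B), and (C) together from Proposition \ref{max}. Its hypothesis
concerns \emph{all} invariant measures, so its proof never refers to the
boundary. There is no estimate to transfer from a face to a neighborhood, and no
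need to track whether the process is still in that neighborhood. Applying the
proposition to all test functions gives (A) and (B) by the Hahn--Banach theorem.
Applying it to a growth rate penalized by the distance to a face gives (C).

Several ingredients are borrowed. The Lyapunov functional is that of
\cite{NNY1,NNY2}. Proposition \ref{max} is a stochastic relative of the
semi-uniform ergodic theorems of Schreiber \cite{Sch} and Sturman and Stark
\cite{SS}. Its proof uses time blocks, as in \cite{Ben}. The devices of adding a
large multiple of the Lyapunov function, truncating the drift, and waiting for
the entrance into a fixed set appear in \cite{NN}, as does the use of a bound
valid at all times to trap the path. Weighting species by a separation argument
follows \cite{SBA,HN}, and so does the outline of the final classification.
Lemma \ref{access} is a standard support argument; compare
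\cite[Lemma 3.8]{HMS}. Our contribution is the reduction of (A)--(C) to one
global inequality, and the observation that the basic dissipativity condition
suffices to prove it.

We use no result of the papers just discussed. Besides textbook probability and
functional analysis, we need only the following fact \cite[Chapters II and
III]{Moh}: an autonomous stochastic functional differential equation with
globally Lipschitz coefficients has a unique strong solution, and its segment
process is a Feller Markov process.

Section \ref{sec:res} states the theorems. Section \ref{sec:tech} proves the
maximal inequality and deduces (A) and (B). Section \ref{sec:ext} proves (C) and
the theorems. Section \ref{sec:app} gives an example.

\section{Formulation and Main Results}\label{sec:res}

Fix $r>0$. We use the following notation, in which $I\subset\{1,\dots,n\}$ and
$I^c$ is its complement.

\begin{tabbing}
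\hspace*{1.3in}\=\kill
$\C_+$\> continuous $\varphi:[-r,0]\to[0,\infty)^n$, with the supremum norm $\|\cdot\|$\\
$\vec x$\> the present value $\varphi(0)$\\
$\C_+^I$\> those $\varphi\in\C_+$ with $\varphi_j\equiv0$ for all $j\in I^c$\\
$\C_+^{I,\circ}$\> those $\varphi\in\C_+^I$ with $\varphi_i>0$ on $[-r,0]$ for all $i\in I$\\
$\partial\C_+^I$\> those $\varphi\in\C_+^I$ with $\varphi_i\equiv0$ for some $i\in I$\\
$\C_+^\circ,\ \partial\C_+$\> the last two sets for $I=\{1,\dots,n\}$\\
$\vec X_t$\> the segment $s\mapsto\vec X(t+s)$, $s\in[-r,0]$\\
$\vec E(t)$\> $\Gamma^\top\vec B(t)$, with $\Gamma$ an $n\times n$ matrix and $\vec B$ a standard Brownian motion\\
$\sigma_{ij},\ \sigma^*$\> the entries of $\Gamma^\top\Gamma$, and the largest of them\\
$\Inv$\> the invariant probability measures of $\vec X_t$, with the weak topology\\
$\M^{I,\circ},\ \partial\M^I$\> the ergodic members of $\Inv$ carried by $\C_+^{I,\circ}$, and by $\partial\C_+^I$\\
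$\conv(\mathcal N)$\> the mixtures of measures from $\mathcal N$ (see Remark \ref{r:conv})\\
$\pi(u)$\> $\int u\,d\pi$
\end{tabbing}

The system under study is
\begin{equation}\label{eq}
dX_i(t)=X_i(t)f_i(\vec X_t)\,dt+X_i(t)g_i(\vec X_t)\,dE_i(t),\quad i=1,\dots,n,
\qquad \vec X_0=\phi\in\C_+.
\end{equation}
The filtration $(\F_t)$ satisfies the usual conditions, and the subscript in
$\PP_\phi$ and $\E_\phi$ records the initial value. Put
\[
F_i=f_i-\tfrac12\sigma_{ii}g_i^2,\qquad G=\sum_{i=1}^n\big(|f_i|+g_i^2\big),
\qquad \lambda_i(\pi)=\pi(F_i)\quad(\pi\in\Inv).
\]
The invasion rates $\lambda(\pi)=(\lambda_1(\pi),\dots,\lambda_n(\pi))$ are
finite by Lemma \ref{inv}. The next assumption is \cite[Assumption 2.1]{NNY2},
and it is in force throughout.

\begin{asp}\label{a1}
\begin{itemize}
\item[(1)] The matrix $(\sigma_{ij}g_i(\varphi)g_j(\varphi))_{i,j}$ is positive
definite for every $\varphi\in\C_+$.
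\item[(2)] The functions $f_i,g_i:\C_+\to\R$ are Lipschitz on bounded sets.
\item[(3)] There are $\vec c\in(0,\infty)^n$, constants
$\gamma_b,\gamma_0,A_0,M>0$ and $A_1>A_2>0$, a continuous $h:\R^n\to[0,\infty)$,
and a probability measure $\mu$ on $[-r,0]$ such that, on $\C_+$,
\begin{multline*}
\frac{\sum_ic_ix_if_i(\varphi)}{1+\vec c^\top\vec x}
-\frac{\sum_{i,j}\sigma_{ij}c_ic_jx_ix_jg_i(\varphi)g_j(\varphi)}{2(1+\vec c^\top\vec x)^2}
+\gamma_bG(\varphi)\\
\le A_0\1_{\{|\vec x|<M\}}-\gamma_0-A_1h(\vec x)+A_2\int_{-r}^0h(\varphi(s))\,\mu(ds).
\end{multline*}
\end{itemize}
\end{asp}

\begin{deff}
A set $I$ is \emph{attracting} if
\begin{align}
\lambda_j(\pi)&<0\quad\text{for all }j\in I^c\text{ and }\pi\in\M^{I,\circ},\label{at1}\\
\max_{i\in I}\lambda_i(\nu)&>0\quad\text{for all }\nu\in\conv(\partial\M^I).\label{at2}
\end{align}
The second condition is void when $I=\emptyset$.
\end{deff}

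\begin{thm}\label{T1}
Suppose that some proper subset of $\{1,\dots,n\}$ is attracting. Then every
$\pi\in\Inv$ is carried by $\partial\C_+$. Moreover, for $\phi\in\C_+^\circ$ and
$0<p<p_*:=2\gamma_b/\sigma^*$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\E_\phi\min_{1\le i\le n}\|X_{i,t}\|^p\,dt=0 .
\]
\end{thm}

To say which species disappear, consider the random occupation measures
\[
\Pi_t=\frac1t\int_0^t\1_{\{\vec X_s\in\cdot\}}\,ds,
\]
and let $\U$ be the set of their weak limit points as $t\to\infty$.

\begin{asp}\label{a2}
$S$ is a family of attracting sets, and $\max_{1\le i\le n}\lambda_i(\nu)>0$ for
every $\nu\in\conv\big(\bigcup_{J\notin S}\M^{J,\circ}\big)$.
\end{asp}

\begin{thm}\label{T2}
Suppose that Assumption \ref{a2} holds, and let $\phi\in\C_+^\circ$. For
$I\in S$, let $\Omega_I$ be the event that
$\emptyset\ne\U\subset\conv(\M^{I,\circ})$ and that, for each $j\in I^c$, all
limit points of $t^{-1}\ln X_j(t)$ as $t\to\infty$ belong to
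$\{\lambda_j(\pi):\pi\in\conv(\M^{I,\circ})\}$. Then
\[
\sum_{I\in S}\PP_\phi(\Omega_I)=1,\qquad\text{and}\qquad
\PP_\phi(\Omega_I)>0\quad\text{for every }I\in S .
\]
\end{thm}

\begin{rem}
These statements contain Theorems 2.1 and 2.2 of \cite{NNY2}. A set satisfying
Assumption 2.3 there is attracting, Assumption 2.6 there is our Assumption
\ref{a2}, and the exponent $p_0$ there is smaller than $p_*$. We do not need
Assumptions 2.2 (growth), 2.4 (uniform invertibility), or 2.5 (volatility) of
that paper.
\end{rem}

\begin{rem}\label{r:conv}
A mixture is a measure $\int\nu\,m(d\nu)$ with $m$ a probability measure. By
ergodic decomposition, $\conv(\M^{I,\circ})$ is thus the set of all $\pi\in\Inv$
carried by $\C_+^{I,\circ}$, and likewise for the other families above. In
\cite{NNY2} mixtures are written as sums, but the notation is applied to
arbitrary invariant measures (see the proof of Lemma 4.5 there), and we follow
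that usage. Sums and mixtures agree for countable families. For any family they
give the same vectors $\lambda(\pi)$, because the mean of an integrable random
vector lies in the convex hull of its range. So the hypotheses and the sets of
extinction rates do not depend on this convention.
\end{rem}

\section{Technical Results}\label{sec:tech}

The letter $C$ denotes constants that depend neither on time nor on the initial
value.

\subsection{Well-posedness and invariant measures}

As long as the solution exists, It\^o's formula gives
\begin{equation}\label{Y}
X_i(t)=\phi_i(0)e^{Y_i(t)},\qquad
Y_i(t):=\int_0^tF_i(\vec X_s)\,ds+\int_0^tg_i(\vec X_s)\,dE_i(s).
\end{equation}
Let $\gamma=r^{-1}\ln(A_1/A_2)$, and define
\[
\Theta(\varphi)=A_2\int_{-r}^0\mu(ds)\int_s^0e^{\gamma(v-s)}h(\varphi(v))\,dv,\qquad
W=\ln(1+\vec c^\top\vec x)+\Theta,\qquad V=e^{p_*W}.
\]
The function $W$ is nonnegative, continuous, and bounded on bounded sets. At
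$\varphi=\vec X_t$ the inner integral equals
$\int_{t+s}^te^{\gamma(v-t-s)}h(\vec X(v))\,dv$, so ordinary calculus gives
\[
\frac{d}{dt}\Theta(\vec X_t)
=A_2\int_{-r}^0\big[e^{-\gamma s}h(\vec X(t))-h(\vec X(t+s))\big]\mu(ds)-\gamma\Theta(\vec X_t).
\]
Adding It\^o's formula for $\ln(1+\vec c^\top\vec X(t))$, we obtain
\begin{equation}\label{W}
W(\vec X_t)=W(\phi)+\int_0^tQ(\vec X_s)\,ds+N_W(t),\qquad
d\langle N_W\rangle\le\sigma^*G(\vec X_t)\,dt,
\end{equation}
where $Q$ is continuous on $\C_+$ and $N_W$ is a continuous local martingale.
Since $A_2e^{-\gamma s}\le A_1$, Assumption \ref{a1}(3) yields
$Q\le A_0\1_{\{|\vec x|<M\}}-\gamma\Theta-\gamma_0-\gamma_bG$. Put
$R_0=\ln(1+|\vec c|M)+A_0/\gamma$. If $W>R_0$, then $|\vec x|\ge M$ or
$\gamma\Theta>A_0$. Hence
\begin{equation}\label{Q}
Q\le A_0\1_{\{W\le R_0\}}-\gamma_0-\gamma_bG .
\end{equation}

\begin{lm}\label{basic}
Equation \eqref{eq} has a unique global solution, and $\vec X_t$ is a Feller,
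strong Markov process in $\C_+$. For $t,T\ge0$ and $R>0$,
\begin{gather}
\E_\phi V(\vec X_t)\le e^{-p_*\gamma_0t}V(\phi)+C,\label{mom}\\
\PP_\phi\Big\{\sup_{t\le s\le t+T}|\vec X(s)|\ge R\Big\}\le C(1+T)V(\phi)R^{-p_*}.\label{tail}
\end{gather}
For each $\eps>0$ there is a compact set $\K\subset\C_+$ such that
\begin{equation}\label{tight}
\PP_\phi\{\vec X_t\notin\K\}\le\eps V(\phi)\quad\text{for all }\phi\in\C_+,\ t\ge2r .
\end{equation}
\end{lm}

\begin{proof}
Extend $f_i,g_i$ to segments of any sign by taking positive parts. Composing the
coefficients of \eqref{eq} with the radial retraction onto a large ball makes
them globally Lipschitz. These truncated equations define a unique solution up to
explosion, which is nonnegative by \eqref{Y}. By \eqref{W} and \eqref{Q}, the
drift of $V(\vec X_t)$ is at most
\[
p_*V\big(Q+\tfrac12p_*\sigma^*G\big)\le C-p_*\gamma_0V .
\]
Since $V\ge1$ and $V\ge(|\vec x|\min_ic_i)^{p_*}$, stopping when $|\vec X|$
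reaches $R$ proves \eqref{tail} for $t=0$. So there is no explosion, and
\eqref{mom} follows by localization and Fatou's lemma. On $[0,T]$ the solution
agrees with a truncated one with probability close to $1$, uniformly over
bounded sets of initial values. It therefore inherits the Markov and Feller
properties, and it is strong Markov because its paths are continuous. The Markov
property and \eqref{mom} now give \eqref{tail} for all $t$.

By \eqref{tail}, we can choose $R$ so that $|\vec X|<R$ on $[t-2r,t]$ outside an
event of probability at most $\eps V(\phi)/2$. Outside that event, the
increments of $\vec X$ on $[t-r,t]$ are those of the It\^o process obtained by
multiplying the coefficients by $\1_{\{\|\vec X_s\|\le R\}}$. This process has
bounded coefficients. By the Burkholder--Davis--Gundy inequality and
Kolmogorov's criterion, the mean of its $\frac14$-H\"older seminorm on $[t-r,t]$
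is bounded independently of $t$ and $\phi$. Markov's inequality and the
Arzel\`a--Ascoli theorem give \eqref{tight}.
\end{proof}

\begin{lm}\label{inv}
\begin{itemize}
\item[\rm(i)] The set $\Inv$ is nonempty, convex, and compact. If $W(\phi_k)$ is
bounded and $T_k\to\infty$, then a subsequence of
$T_k^{-1}\int_0^{T_k}\PP_{\phi_k}\{\vec X_t\in\cdot\}\,dt$ converges to a member
of $\Inv$.
\item[\rm(ii)] For $\pi\in\Inv$, the functions $Q$ and $G$ are $\pi$-integrable
and $\pi(Q)=0$. If $\pi\{x_i>0\}=1$, then $\lambda_i(\pi)=0$.
\item[\rm(iii)] The map $\lambda:\Inv\to\R^n$ is continuous.
\end{itemize}
\end{lm}

\begin{proof}
(i) The second statement is the Krylov--Bogolyubov argument: \eqref{tight} gives
a convergent subsequence, and the Feller property makes its limit invariant. For
$\pi\in\Inv$, \eqref{mom} gives
$\pi(V\wedge m)\le\pi\big((e^{-p_*\gamma_0t}V+C)\wedge m\big)$. Letting
$t\to\infty$ and then $m\to\infty$, we get $\pi(V)\le C$. Thus $\Inv$ is tight by
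\eqref{tight}. It is convex, and it is closed by the Feller property.

(ii) Since $W\ge0$ and $A_0-Q\ge\gamma_bG\ge0$, localization in \eqref{W} gives
\[
\E_\phi\int_0^1(A_0-Q)(\vec X_s)\,ds\le A_0+W(\phi).
\]
As $\pi(W)<\infty$, integration against $\pi$ shows that $Q,G\in L^1(\pi)$. Now
start the process from $\pi$. The stochastic integrals in \eqref{Y} and
\eqref{W} are then martingales with second moments $O(t)$. Taking expectations
in \eqref{W} gives $\pi(Q)=0$. The variables $Y_i(t)/t$, $t\ge1$, have mean
$\lambda_i(\pi)$. They are uniformly integrable, being time averages of an
integrable stationary process plus terms bounded in $L^2$. If $\pi\{x_i>0\}=1$,
then $Y_i(t)/t=(\ln X_i(t)-\ln X_i(0))/t\to0$ in probability by stationarity.
Hence $\lambda_i(\pi)=0$.

(iii) By \eqref{Q}, for large $a$ both continuous functions $\pm F_i+aQ$ are
bounded above. So both maps $\pi\mapsto\pi(\pm F_i+aQ)=\pm\lambda_i(\pi)$ are
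upper semicontinuous on $\Inv$.
\end{proof}

\subsection{The maximal inequality}

\begin{prop}\label{max}
Let $u:\C_+\to\R$ be bounded and continuous, let $\rho\in\R^n$, and suppose that
\[
\pi(u)+\rho^\top\lambda(\pi)<0\quad\text{for all }\pi\in\Inv .
\]
For every sufficiently large $a$ there are $C,\theta>0$ such that, for all
$\phi\in\C_+$ and $L\ge0$,
\[
\PP_\phi\Big\{\sup_{t\ge0}\Big[\int_0^tu(\vec X_s)\,ds+\rho^\top\vec Y(t)
+aW(\vec X_t)-aW(\phi)\Big]>L\Big\}\le Ce^{-\theta L}.
\]
\end{prop}

\begin{proof}
Put $H=u+\rho^\top F+aQ$. Then $\pi(H)<0$ on $\Inv$, because $\pi(Q)=0$. By
\eqref{Q}, for large $a$ the function $H+G$ is bounded above, and is at most $-1$
on $\{W>R_0\}$. The bounded continuous functions
\[
H_m=\max\{H+G/m,\,-m\},\qquad m=1,2,\dots,
\]
decrease to $H$. So the open sets $\{\pi\in\Inv:\pi(H_m)<-1/m\}$ increase and
cover the compact set $\Inv$. Fix $m$ for which this set is all of $\Inv$. By
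\eqref{Y} and \eqref{W}, the expression under the supremum is at most
\begin{equation}\label{split}
\int_0^tH_m(\vec X_s)\,ds+\Big(N(t)-\frac1m\int_0^tG(\vec X_s)\,ds\Big),
\end{equation}
where $N$ is a continuous local martingale with $N(0)=0$ and
$d\langle N\rangle\le C_1G(\vec X_t)\,dt$. With $\theta_1=2/(mC_1)$, the second
term is at most $N(t)-\frac12\theta_1\langle N\rangle_t$. By the exponential
martingale inequality, its supremum exceeds $L$ with probability at most
$e^{-\theta_1L}$.

For the first term, set $\Phi_T(\phi)=\E_\phi\int_0^T(H_m+1/m)(\vec X_s)\,ds$.
There is $T_0$ such that $\Phi_T\le0$ on $\{W\le R_0\}$ for all $T\ge T_0$, since
otherwise Lemma \ref{inv}(i) would produce $\pi\in\Inv$ with $\pi(H_m)\ge-1/m$.
As $H_m$ is bounded, there is $K\ge0$ with $\Phi_T\le K$ on $\{W\le R_0\}$ for
all $T\ge0$. The integrand of $\Phi_T$ is nonpositive until the process enters
$\{W\le R_0\}$. So the strong Markov property gives $\Phi_T\le K$ on all of
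$\C_+$.

Take $T=m(K+1)$ and $\xi=\int_0^TH_m(\vec X_s)\,ds$. Then $\E_\phi\xi\le-1$ for
every $\phi$, and $|\xi|\le b$ for a constant $b\ge1$. From $e^z\le1+z+z^2$ for
$|z|\le1$ we get $\E_\phi e^{\xi/b^2}\le1$. Therefore
$\exp\big(b^{-2}\int_0^{kT}H_m(\vec X_s)\,ds\big)$, $k=0,1,\dots$, is a positive
supermartingale, and
\[
\PP_\phi\Big\{\sup_{t\ge0}\int_0^tH_m(\vec X_s)\,ds>L+b\Big\}\le e^{-L/b^2}.
\]
Both terms of \eqref{split} thus have suprema with exponential tails, uniformly
in $\phi$.
\end{proof}

\subsection{Random occupation measures and growth rates}

\begin{lm}\label{path}
Let $\phi\in\C_+^\circ$. Almost surely, every sequence $t_k\to\infty$ has a
subsequence along which, for some $\pi\in\Inv$,
\[
\Pi_{t_k}\to\pi\ \text{ weakly},\qquad
\frac{\ln X_i(t_k)}{t_k}\to\lambda_i(\pi)\le0\quad(i=1,\dots,n).
\]
\end{lm}

\begin{proof}
Embed the Polish space $\C_+$ homeomorphically as a Borel subset of the Hilbert
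cube $\mathcal H$. For $u\in C(\mathcal H)$ and $\rho\in\R^n$, put
$\Lambda(u,\rho)=\max_{\pi\in\Inv}[\pi(u)+\rho^\top\lambda(\pi)]$. Apply
Proposition \ref{max} to $u-\Lambda(u,\rho)-\eps$ with $a\ge1$, divide by $t$,
and let $\eps\downarrow0$ along a sequence. This gives, almost surely,
\begin{equation}\label{supp}
\limsup_{t\to\infty}\Big[\Pi_t(u)+\frac{\rho^\top\vec Y(t)}t+\frac{W(\vec X_t)}t\Big]
\le\Lambda(u,\rho).
\end{equation}
Fix a path on which \eqref{supp} holds for a countable dense set of pairs
$(u,\rho)$ that contains $(0,0)$ and all $(0,\pm\vec e_i)$, where $\vec e_i$ are
the coordinate vectors. On this path $W(\vec X_t)/t\to0$, and $\vec Y(t)/t$ stays
bounded as $t\to\infty$.

Since $\mathcal H$ is compact, a subsequence of $(\Pi_{t_k},\vec Y(t_k)/t_k)$
converges to a pair $(\nu,\vec y)$, with $\nu$ a probability measure on
$\mathcal H$. By \eqref{supp} and density,
$\nu(u)+\rho^\top\vec y\le\Lambda(u,\rho)$ for all $(u,\rho)$. By Lemma
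\ref{inv}, the set $\{(\pi,\lambda(\pi)):\pi\in\Inv\}$ is convex and weak$^*$
compact in $C(\mathcal H)^*\times\R^n$. The Hahn--Banach theorem now shows that
$(\nu,\vec y)=(\pi,\lambda(\pi))$ for some $\pi\in\Inv$.

Open subsets of $\C_+$ are traces of open subsets of $\mathcal H$, so by the
portmanteau theorem the weak convergence also holds in $\C_+$. Finally,
$y_i=\lim t_k^{-1}\ln X_i(t_k)$ by \eqref{Y}, and $y_i\le0$ because
$\ln(c_iX_i(t))\le W(\vec X_t)$.
\end{proof}

\section{Extinction}\label{sec:ext}

By \eqref{Y}, each of the disjoint sets $\C_+^{J,\circ}$ is forward invariant,
and $\vec X_r$ always lies in one of them. Hence every $\pi\in\Inv$ decomposes as
\begin{equation}\label{dec}
\pi=\sum_{J:\ \pi(\C_+^{J,\circ})>0}\pi(\C_+^{J,\circ})\,\pi_J,
\qquad\pi_J\in\conv(\M^{J,\circ}).
\end{equation}
For $I\subset\{1,\dots,n\}$, define
\[
\chi_I(\varphi)=\min\Big\{1,\sum_{j\in I^c}x_j\Big\},\qquad
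\Ev_I=\Big\{\lim_{t\to\infty}X_j(t)=0\text{ for all }j\in I^c\Big\}.
\]

\begin{lm}\label{face}
Let $I$ be attracting. If $\pi\in\Inv$ satisfies $\pi(\chi_I)=0$ and
$\lambda_i(\pi)\le0$ for all $i\in I$, then $\pi\in\conv(\M^{I,\circ})$ and
$\lambda_j(\pi)<0$ for all $j\in I^c$.
\end{lm}

\begin{proof}
Only sets $J\subset I$ occur in \eqref{dec}. Suppose that those with $J\ne I$
have total weight $q>0$, and let $\nu\in\conv(\partial\M^I)$ be the normalized
sum of their terms. Lemma \ref{inv}(ii) gives
$q\lambda_i(\nu)=\lambda_i(\pi)\le0$ for all $i\in I$, contrary to \eqref{at2}.
So $\pi=\pi_I$, and the last claim follows by integrating \eqref{at1}.
\end{proof}

\begin{prop}\label{local}
Let $I$ be attracting and $R\in\N$. There is $\delta=\delta(I,R)>0$ such that
$\PP_\phi(\Ev_I)\ge\frac12$ for every $\phi$ in the open subset
\[
O_{I,R}=\Big\{\varphi\in\C_+:\ \|\varphi\|<R,\quad x_i>1/R\text{ for }i\in I,\quad
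\sum_{j\in I^c}x_j<\delta\Big\}
\]
of $\C_+$.
\end{prop}

\begin{proof}
There is nothing to prove if $I^c=\emptyset$. Fix $j\in I^c$. By Lemma
\ref{face}, the compact convex set
\[
\big\{\big(\pi(\chi_I),\,(\lambda_i(\pi))_{i\in I},\,-\lambda_j(\pi)\big):\pi\in\Inv\big\}
\]
misses the closed negative orthant. So some linear form with nonnegative
coefficients is strictly positive on it. By compactness we may increase the
coefficients slightly, and then scale the last one to $1$. This gives
$\alpha_0,\alpha_i,\kappa>0$ with
\[
\kappa-\alpha_0\pi(\chi_I)+\lambda_j(\pi)-\sum_{i\in I}\alpha_i\lambda_i(\pi)<0
\quad\text{for all }\pi\in\Inv .
\]
Apply Proposition \ref{max} with $u=\kappa-\alpha_0\chi_I$,
$\rho=\vec e_j-\sum_{i\in I}\alpha_i\vec e_i$, and $a\ge\sum_{i\in I}\alpha_i$.
Let $\|\phi\|<R$ and $\phi_i(0)>1/R$ for $i\in I$. Then $W(\phi)$ is bounded in
terms of $R$. Also $Y_i(t)\le W(\vec X_t)+\ln(R/c_i)$ for $i\in I$, so
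$\sum_{i\in I}\alpha_iY_i(t)-aW(\vec X_t)$ is bounded above in terms of $R$.
Hence there is $L=L(R)$ such that, with probability at least $1-\frac1{2n}$,
\[
Y_j(t)\le L-\kappa t+\alpha_0\int_0^t\chi_I(\vec X_s)\,ds\quad\text{for all }t\ge0 .
\]

Take the smallest $\kappa$ and the largest $\alpha_0$ and $L$ over $j\in I^c$.
With probability at least $\frac12$, the sum $D(t)=\sum_{j\in I^c}X_j(t)$
satisfies
\[
D(t)\le D(0)\exp\Big(L-\kappa t+\alpha_0\int_0^tD(s)\,ds\Big)\quad\text{for all }t\ge0 .
\]
Put $\delta=e^{-L}\kappa/(2\alpha_0)$ and let $D(0)<\delta$. On this event, up to
and including the first time that $D$ reaches $\kappa/(2\alpha_0)$, we have
$D(t)\le D(0)e^{L-\kappa t/2}<\kappa/(2\alpha_0)$. So that time is infinite, and
$D(t)\to0$.
\end{proof}

The next lemma is the only place where the nondegeneracy of the noise is needed.

\begin{lm}\label{access}
If $I$ is attracting, then $\PP_\phi(\Ev_I)>0$ for every $\phi\in\C_+^\circ$.
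\end{lm}

\begin{proof}
Take an integer $R>e\max\{\|\phi\|,1/\phi_1(0),\dots,1/\phi_n(0)\}$. Choose
$\vec v\in(-\infty,0]^n$ with $v_i=0$ for $i\in I$ and
$\sum_{j\in I^c}\phi_j(0)e^{v_j+1}<\delta(I,R)$. For $0<\eta\le1$, let
\[
\vec Z(t)=\vec Y(t)-t\vec v,\qquad\tau=\inf\{t:|\vec Z(t)|\ge\eta\}.
\]
On $\{\tau>1\}$ the segment $\vec X_1$ lies in $O_{I,R}$. By Proposition
\ref{local} and the Markov property, it suffices to show that
$\PP_\phi\{\tau>1\}>0$.

Extend $\phi$ to $[-r,1]$ by $\phi_i(t)=\phi_i(0)e^{tv_i}$. The segments of this
path form a compact set, and for $t\le\tau\wedge1$ the segment $\vec X_t$ is
within $(e^\eta-1)\|\phi\|$ of that set. By Assumption \ref{a1}(1), $\Gamma$ is
invertible and no $g_i$ vanishes. So we can fix $\eta$ so small that
$F(\vec X_t)$, the matrix $\Xi(t)=\mathrm{diag}(g_i(\vec X_t))\Gamma^\top$, and
$\Xi(t)^{-1}$ are bounded by a constant on $[0,\tau\wedge1]$.

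We have $d\vec Z=(F(\vec X_t)-\vec v)\,dt+\Xi\,d\vec B$. For each $k>0$,
Girsanov's theorem gives a probability $\PP^k$ equivalent to $\PP_\phi$, and a
$\PP^k$-Brownian motion $\vec B^k$, such that
$d\vec Z=-k\vec Z\,dt+\Xi\,d\vec B^k$ on $[0,\tau\wedge1]$. There the drift of
$|\vec Z|^4$ is at most $-4k|\vec Z|^4+C_2|\vec Z|^2\le C_2^2/(16k)$, with $C_2$
independent of $k$. Thus $\eta^4\,\PP^k\{\tau\le1\}\le C_2^2/(16k)$. For large
$k$ this gives $\PP^k\{\tau>1\}>0$, and hence $\PP_\phi\{\tau>1\}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $I$ be a proper attracting set and $j\in I^c$. Suppose that some
$\pi\in\Inv$ is carried by $\C_+^\circ$. For the process started from $\pi$,
Fatou's lemma gives
\[
\PP_\pi(\Ev_I)\le\liminf_{t\to\infty}\PP_\pi\{X_j(t)<\eps\}=\pi\{x_j<\eps\}.
\]
The right side tends to $0$ with $\eps$, which contradicts Lemma \ref{access}.
By \eqref{dec}, every $\pi\in\Inv$ is therefore carried by $\partial\C_+$.

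The continuous function $\Psi(\varphi)=\min_i\|\varphi_i\|^p$ vanishes on
$\partial\C_+$. So Lemma \ref{inv}(i) gives
$T^{-1}\int_0^T\E_\phi[\Psi(\vec X_t)\wedge m]\,dt\to0$ for every $m$. Since
$p<p_*$, the variables $\Psi(\vec X_t)\le\|\vec X_t\|^p$, $t\ge0$, are uniformly
integrable by \eqref{tail}. Letting $m\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We discard the null set of Lemma \ref{path}. Then $\U$ is a nonempty subset of
$\Inv$, and $\lambda_i(\pi)\le0$ for all $\pi\in\U$ and all $i$. Moreover, every
limit point of $t^{-1}\ln X_j(t)$ equals $\lambda_j(\pi)$ for some $\pi\in\U$.

Let $I\in S$. On $\Ev_I$ we have $\Pi_t(\chi_I)\to0$, so
$\U\subset\conv(\M^{I,\circ})$ by Lemma \ref{face}. Thus $\Ev_I\subset\Omega_I$.
The events $\Omega_I$ are disjoint, and $\PP_\phi(\Ev_I)>0$ by Lemma
\ref{access}. It remains to prove that $\Ev=\bigcup_{I\in S}\Ev_I$ has
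probability one, which also shows that $\Omega_I=\Ev_I$ up to a null set.

By the Markov property and L\'evy's zero--one law, almost surely
\begin{equation}\label{levy}
\PP_{\vec X_t}(\Ev)=\PP_\phi(\Ev\mid\F_t)\longrightarrow\1_\Ev
\quad\text{as }t\to\infty\text{ through the rationals}.
\end{equation}
Fix such a path and take $\pi\in\U$. Since $\max_i\lambda_i(\pi)\le0$,
Assumption \ref{a2} and \eqref{dec} give $\pi(\C_+^{I,\circ})>0$ for some
$I\in S$. The sets $O_{I,R}$, $R\in\N$, cover $\C_+^{I,\circ}$, so
$\pi(O_{I,R})>0$ for some $R$. This set is open and $\pi$ is a limit of
occupation measures, so the path visits it at arbitrarily large times. By
continuity these times may be taken rational. At each of them
$\PP_{\vec X_t}(\Ev)\ge\frac12$ by Proposition \ref{local}. Hence $\1_\Ev=1$ by
\eqref{levy}.
\end{proof}

\section{An Application}\label{sec:app}

Consider two Lotka--Volterra competitors whose noise intensities depend on their
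past densities. For $\{i,j\}=\{1,2\}$, let
\[
dX_i(t)=X_i(t)\big[a_i-b_{ii}X_i(t)-b_{ij}X_j(t-r)\big]dt
+X_i(t)\sqrt{1+X_i(t-r)}\,dE_i(t),
\]
with positive coefficients and $\Gamma$ invertible. Here $g_1^2+g_2^2$ grows as
fast as $|f_1|+|f_2|$ along constant segments, a case excluded by
\cite[Assumption 2.5]{NNY2}.

Take $\vec c=(1,1)$, $h(\vec x)=1+|x_1|+|x_2|$, and $\mu$ the point mass at $-r$.
For some $b>0$, the left side in Assumption \ref{a1}(3) is at most
$C-bh(\vec x)+C\gamma_b[h(\vec x)+h(\varphi(-r))]$. So Assumption \ref{a1} holds
with $\gamma_b=b/(4C)$, $A_1=b/2$, $A_2=b/4$, $\gamma_0=1$, and large $A_0$ and
$M$.

Suppose that $\beta_i:=a_i-\sigma_{ii}/2>0$ for $i=1,2$, and put
$k_i=b_{ii}+\sigma_{ii}/2$. Under any $\pi\in\Inv$, the variables $\varphi_i(0)$
and $\varphi_i(-r)$ have a common mean $m_i$, which is finite because
$\pi(G)<\infty$. Hence $\lambda_i(\pi)=\beta_i-k_im_i-b_{ij}m_j$. If $\pi$ is
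carried by $\C_+^{\{i\},\circ}$, then $m_j=0$, and Lemma \ref{inv}(ii) gives
$m_i=\beta_i/k_i$. For such $\pi$,
\[
\lambda_j(\pi)=\ell_j:=\beta_j-b_{ji}\beta_i/k_i .
\]

Assume that $\ell_1,\ell_2<0$. Then $\{1\}$ and $\{2\}$ are attracting, and by
Theorem \ref{T1} no invariant measure is carried by $\C_+^\circ$. The only
ergodic measure outside $\M^{\{1\},\circ}\cup\M^{\{2\},\circ}$ is thus the point
mass at the zero segment, whose invasion rates are $\beta_1,\beta_2>0$. So
Assumption \ref{a2} holds with $S=\{\{1\},\{2\}\}$. By Theorem \ref{T2}, from any
$\phi\in\C_+^\circ$ exactly one species dies out almost surely. Each species $j$
is the one that dies out with positive probability, and in that case
$t^{-1}\ln X_j(t)\to\ell_j$.

\begin{thebibliography}{99}

\bibitem{Ben} M. Bena\"im, Stochastic persistence, arXiv:1806.08450.

\bibitem{FS1} J. F\"oldes, D. Stacy, Stochastic extinction, an average Lyapunov
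function approach, arXiv:2407.19606.

\bibitem{FS2} J. F\"oldes, D. Stacy, Stochastic persistence in infinite
dimensions, arXiv:2601.19145.

\bibitem{HMS} M. Hairer, J. C. Mattingly, M. Scheutzow, Asymptotic coupling and
a general form of Harris' theorem with applications to stochastic delay
equations, Probab. Theory Related Fields 149 (2011), 223--259.

\bibitem{HN} A. Hening, D. H. Nguyen, Coexistence and extinction for stochastic
Kolmogorov systems, Ann. Appl. Probab. 28 (2018), 1893--1942.

\bibitem{Moh} S.-E. A. Mohammed, Stochastic Functional Differential Equations,
Research Notes in Mathematics 99, Pitman, Boston, 1984.

\bibitem{NNY1} D. H. Nguyen, N. N. Nguyen, G. Yin, Stochastic functional
Kolmogorov equations (I): Persistence, arXiv:2105.03551.

\bibitem{NNY2} D. H. Nguyen, N. N. Nguyen, G. Yin, Stochastic functional
Kolmogorov equations II: Extinction, arXiv:2105.05127.

\bibitem{NN} N. N. Nguyen, D. H. Nguyen, Stochastic extinction with relaxed
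boundedness conditions, arXiv:2604.20435.

\bibitem{Sch} S. J. Schreiber, On growth rates of subadditive functions for
semiflows, J. Differential Equations 148 (1998), 334--350.

\bibitem{SBA} S. J. Schreiber, M. Bena\"im, K. A. S. Atchad\'e, Persistence in
fluctuating environments, J. Math. Biol. 62 (2011), 655--683.

\bibitem{SS} R. Sturman, J. Stark, Semi-uniform ergodic theorems and
applications to forced systems, Nonlinearity 13 (2000), 113--143.

\end{thebibliography}
\end{document}
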